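\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{Exact Imprints of Equation of State Deformations and Second Order Phase Transitions on the Stochastic Gravitational Wave Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a temporary departure from radiation domination modifies the inflationary gravitational wave spectrum. The standard relation between the spectral tilt and the equation of state, $n=-2(1-3w)/(1+3w)$, assumes that $w$ is constant or varies slowly. We prove that it holds exactly for an arbitrary time dependent $w$, once the tilt is averaged over $\ln k$ with a fixed hyperbolic secant window and $w$ is averaged over time with a positive weight. This gives model independent bounds on the averaged tilt, which fail for the unaveraged one. For $w\le 1/3$ we show that no frequency is enhanced, and we obtain a template whose error bound is uniform in the frequency and in the duration of the deformation. We then show that a second order phase transition produces spectral oscillations whose envelope is a power law fixed by the specific heat exponent, and we compute their amplitude and phase. For an electroweak transition at $150\,$GeV the imprint lies near $4\,\mu$Hz. Its relative size on cosmic microwave background scales is of order $10^{-11}$ at most, contrary to a recent suggestion that LiteBIRD could observe it.
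\end{abstract}

\maketitle

\section*{Introduction}

Little is known from observation about the Universe between inflation and nucleosynthesis. Inflationary gravitational waves cross this whole era almost without interacting, and they are a target of cosmic microwave background (CMB) experiments such as LiteBIRD \cite{LiteBIRD} and of proposed interferometers such as DECIGO \cite{DECIGO}. Their spectrum records the total equation of state (EoS) parameter $w$, so it can probe phase transitions that are too gentle to nucleate bubbles. The electroweak transition is a natural candidate, since in the Standard Model (SM) it is not first order \cite{Kajantie,DOnofrio}.

Oikonomou \cite{Oik} recently considered a second order electroweak transition at $T\sim150\,$GeV, during which a slowly rolling Higgs field lowers $w$ to $0.25$ or $0.15$. The effect was modelled by multiplying the spectrum by $(k/k_s)^{r_c}$, where
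\begin{equation}\label{rc}
r_c(w)=-2\,\frac{1-3w}{1+3w}\,,
\end{equation}
and a signal for LiteBIRD was inferred. The mechanism was later applied to a mirror sector \cite{Oik2}.

Equation (\ref{rc}) is the standard tool in this subject. It is exact deep inside an era of constant $w$, as in the recent stasis template of Barenboim and Burns \cite{Barenboim}. Otherwise it is a horizon crossing approximation \cite{Schwarz,Seto,BoyleSteinhardt}, also in the version of Boyle and Buonanno \cite{BoyleBuonanno}, which uses a logarithmic average of $w$. During a phase transition $w$ changes within a Hubble time, and the approximation is uncontrolled. Accurate spectra have therefore been obtained numerically, one history at a time \cite{Schwarz,Watanabe,Jinno,Saikawa,Caldwell}. These works established that a transition produces a step in the spectrum. Schwarz \cite{Schwarz} found the shape of the step to be almost independent of the order of the transition, and Watanabe and Komatsu \cite{Watanabe} found oscillations after an abrupt change in the number of relativistic species.

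In this work we derive results that hold for whole classes of histories. The main one, Eq.~(\ref{main}), turns Eq.~(\ref{rc}) into an identity for arbitrary $w(t)$. We also obtain the pointwise bounds (\ref{IR}) and (\ref{template}), and the signature (\ref{ring}) of a critical point. To our knowledge these are new. Our tool is the Jost function of scattering theory \cite{Chadan}, which has been applied to the generation of perturbations during inflation \cite{Habib,Boyanovsky,Mastache}. In the related spectral theory of strings and canonical systems there are asymptotic relations, and estimates up to constant factors, between the coefficients and the spectral data \cite{Kasahara,Langer}. We do not use those results.

Section I sets up the formalism, and section II proves the exact tilt relation. Section III treats deformations with $w\le1/3$ frequency by frequency. Section IV shows how the spectrum distinguishes a second order transition from a crossover, and section V applies the results to the electroweak epoch. We close with a discussion.

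\section{Tensor Modes in a Deformed Radiation Era: Formalism}

We consider a flat expanding Universe in general relativity, with no anisotropic stress during the deformation. A prime denotes a derivative with respect to the conformal time $\eta$, and we set $\cH=a'/a=aH$ and $N=\ln a$. The Friedmann equations give
\begin{equation}\label{V}
V\equiv\frac{a''}{a}=\frac{1-3w}{2}\,\cH^2=\frac{4\pi G}{3}a^2(\rho-3p)\,,\qquad
\Big(\frac1\cH\Big)'=\frac{1+3w}{2}\,.
\end{equation}
Throughout we assume that $a(0)=0$, that $a'>0$ for $\eta\ge0$, and that $V$ is bounded and vanishes for $\eta>\eta_f$. Thus the Universe starts and ends in radiation domination. In between, $w$ may jump, oscillate, or depart from $1/3$ by a large amount for a long time. We write $A_i=a'(0)$, $A_f=a'(\eta_f)$ and $k_f=\cH(\eta_f)$.

A tensor mode, normalized to its frozen value, obeys
\begin{equation}\label{mode}
h''+2\cH h'+k^2h=0\,,\qquad h(0)=1\,,\quad h'(0)=0\,.
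\end{equation}
Then $u=ah$ solves $u''+(k^2-V)u=0$ with $u(0)=0$ and $u'(0)=A_i$. We define
\begin{equation}\label{S}
S(k,\eta)=\frac{u'^2+k^2u^2}{a'^2}\,.
\end{equation}
For $\eta\geq\eta_f$ this is a constant, which we call $S(k)$, and without a deformation $S=1$. Inside the horizon the oscillation averaged spectrum is $\Omega_{\rm gw}=\mathcal{P}_T\overline{h'^2}/(12\cH^2)=\mathcal{P}_TS/24$, where $\mathcal{P}_T$ is the primordial tensor spectrum. Hence
\begin{equation}
\Omega_{\rm gw}(k)=S(k)\,\Omega^{(0)}_{\rm gw}(k)\,,
\end{equation}
where $\Omega^{(0)}_{\rm gw}$ has the same $\mathcal{P}_T$ and the same late history, but no deformation. So $S(k)$ is the exact counterpart of the factor $(k/k_s)^{r_c}$ of Ref.~\cite{Oik}.

Let $f=e^{ik\eta}m(\eta)$ solve the same equation as $u$, with $m=1$ for $\eta\ge\eta_f$. Then $m''+2ikm'=Vm$, or equivalently
\begin{equation}\label{volterra}
m(\eta)=1+\int_\eta^{\infty}D(s-\eta)V(s)m(s)\,\dd s\,,\qquad
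D(s)=\frac{e^{2iks}-1}{2ik}=\int_0^se^{2iks_1}\dd s_1\,.
\end{equation}
The Jost function is $F(k)=m(0)$. The Wronskian $u'f-uf'$ is constant. It equals $A_iF(k)$ at $\eta=0$ and $e^{ik\eta}(u'-iku)$ for $\eta\ge\eta_f$. Since $u=a$ at $k=0$, we have $F(0)=A_f/A_i$, and
\begin{equation}\label{jost}
S(k)=\frac{|F(k)|^2}{F(0)^2}\,.
\end{equation}

Iterating Eq.~(\ref{volterra}) shows that $F$ is entire, that $F(-k)=\overline{F(k)}$ for real $k$, and that $F=1+O(1/|k|)$ in any half plane ${\rm Im}\,k\ge-c$. By Cauchy's estimate, $\dd F/\dd k=O(1/k)$ on the real axis. In particular we recover the known height of the step \cite{Schwarz},
\begin{equation}\label{step}
S_\infty\equiv\lim_{k\to\infty}S(k)=\frac{A_i^2}{A_f^2}=\exp\Big[-\int(1-3w)\,\dd N\Big]\,.
\end{equation}

Finally, $F$ has no zeros with ${\rm Im}\,k\ge0$. A real zero $k\neq0$ would force $u=u'=0$ at $\eta_f$. At a zero with ${\rm Im}\,k>0$ the mode $u$ would decay exponentially, and Eq.~(\ref{mode}) would give $k^2\int a^2|h|^2\dd\eta=\int a^2|h'|^2\dd\eta$. This would make $k$ real, a contradiction.

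\section{The Exact Relation between the Spectral Tilt and the Equation of State}

By the properties just listed, the tilt $n(k)=\dd\ln S/\dd\ln k$ is bounded. We define its average around a wavenumber $\kappa$ by
\begin{equation}\label{nbar}
\bar n(\kappa)=\frac1\pi\int_0^\infty\frac{n(k)}{\cosh[\ln(k/\kappa)]}\,\frac{\dd k}{k}\,.
\end{equation}
The window has unit area and does not depend on the cosmological model.

The function $\ln|F|$ is bounded and harmonic in the upper half plane, so Poisson's formula gives
\begin{equation}
2\ln\frac{|F(i\kappa)|}{F(0)}=\frac2\pi\int_0^\infty\frac{\kappa\ln S(k)}{k^2+\kappa^2}\,\dd k
=\frac1\pi\int_0^\infty\frac{\ln S(k)}{\cosh[\ln(k/\kappa)]}\,\frac{\dd k}{k}\,.
\end{equation}
The last expression is a convolution in $\ln k$. Differentiating it, we obtain
\begin{equation}\label{poisson}
\bar n(\kappa)=2\kappa\,\partial_\kappa\ln F(i\kappa)\,.
\end{equation}
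Thus $\bar n$ is controlled by modes of imaginary wavenumber, which do not oscillate.

We now set $k=i\kappa$, $h_1=u/a$ and $h_2=f/a$. Both functions solve $(a^2h')'=\kappa^2a^2h$. Integrating forward from $0$ shows that $h_1$ is positive and increasing. Integrating backward from $\eta_f$ shows that $h_2$ is positive and decreasing. Hence
\begin{equation}
y_1=\frac{h_1'}{\kappa h_1}\,,\qquad y_2=-\frac{h_2'}{\kappa h_2}\,,\qquad Y=y_1+y_2
\end{equation}
are finite and positive for $\eta>0$. In this section $x=\kappa/\cH$, and a dot denotes $\dd/\dd t$ with $t=\kappa\eta$. Then
\begin{equation}\label{riccati}
\dot y_1=1-y_1^2-\frac{2y_1}{x}\,,\qquad
\dot y_2=y_2^2-1-\frac{2y_2}{x}\,,\qquad
\dot x=\frac{1+3w}{2}\,.
\end{equation}
The boundary behavior is $y_1(0)=0$, $y_1\to1$ as $t\to\infty$, and $y_2=1+1/x$ for $\eta\ge\eta_f$.

Each of $y_1$ and $y_2$ has derivative $-2/x<0$ whenever it equals $1$, so neither can reach $1$ and continue upward. Since $y_1$ starts below $1$ and $y_2$ ends above it, $0<y_1<1<y_2$ at all times. Therefore
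\begin{equation}\label{W}
W\equiv\frac{(1-y_1)(y_2-1)}{Y}=1-\frac{1+y_1y_2}{Y}
\qquad\text{satisfies}\qquad 0<W<1\,.
\end{equation}
We also set $z=y_1/Y$, which goes from $0$ at $t=0$ to $1/2$ at $t=\infty$. Equations (\ref{riccati}) imply
\begin{equation}
\dot Y=Y\Big(y_2-y_1-\frac2x\Big)\,,\qquad
\frac{\dd}{\dd t}(y_1y_2)=(y_2-y_1)(1+y_1y_2)-\frac{4y_1y_2}{x}\,,
\end{equation}
and from these we obtain three identities,
\begin{equation}\label{ids}
\dot z=\frac{1-y_1y_2}{Y}\,,\qquad \frac2Y-1=\dot z-W\,,\qquad \dot W=-\frac{2\dot z}{x}\,.
\end{equation}
We use them to express both the EoS and the tilt through the same integral of $W$.

For the EoS, let $\Psi=xW+2z$. The third identity gives $\dot\Psi=\dot xW$. Clearly $\Psi(0)=0$. At late times $xW=(1-y_1)/Y\to0$, so $\Psi(\infty)=1$. Hence
\begin{equation}\label{norm}
\int_0^\infty\frac{1+3w}{2}\,W\,\dd t=1\,.
\end{equation}
Since $w=1/3$ at late times, this also shows that $W$ is integrable.

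For the tilt, we differentiate the Wronskian $\mathcal{W}=u'f-uf'=A_iF(i\kappa)$ with respect to $\kappa$ at a time $\eta_1>\eta_f$. The function $u_\kappa=\partial_\kappa u$ has vanishing initial data and satisfies $(u_\kappa'f-u_\kappa f')'=2\kappa uf$. Also $f=e^{-\kappa\eta}$ near $\eta_1$. It follows that
\begin{equation}
\partial_\kappa\mathcal{W}=2\kappa\int_0^{\eta_1}uf\,\dd\eta-\eta_1\mathcal{W}+u(\eta_1)f(\eta_1)\,.
\end{equation}
We divide by $\mathcal{W}$, use $uf/\mathcal{W}=1/(\kappa Y)$, and let $\eta_1\to\infty$, where $Y\to2$. The second identity in (\ref{ids}) then gives
\begin{equation}\label{dlnF}
\kappa\,\partial_\kappa\ln F(i\kappa)=\frac12+\int_0^\infty\Big(\frac2Y-1\Big)\dd t=1-\int_0^\infty W\,\dd t\,.
\end{equation}

Let $\bar w$ be the average of $w$ with weight $W$. Equation (\ref{norm}) says that $\int W\dd t=2/(1+3\bar w)$. Inserting this in Eqs.~(\ref{dlnF}) and (\ref{poisson}) proves our main result. \emph{For every history of section I and every $\kappa>0$,}
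\begin{equation}\label{main}
\boxed{\;\bar n(\kappa)=-2\,\frac{1-3\bar w(\kappa)}{1+3\bar w(\kappa)}\,,\qquad
\bar w(\kappa)=\frac{\int_0^\infty w\,W\,\dd\eta}{\int_0^\infty W\,\dd\eta}>-\frac13\,,\qquad W>0\,.\;}
\end{equation}
No assumption has been made on the size, sign or rate of change of $w-1/3$.

The weight depends on the history. In pure radiation it is $W=[1-(1+2t)e^{-2t}]/(2t^2)$. However, positivity alone is enough to give model independent statements. Since $r_c$ is an increasing function,
\begin{equation}\label{bounds}
-\tfrac13<w_-\le w(\eta)\le w_+\ \ \text{for all }\eta
\quad\Longrightarrow\quad r_c(w_-)\le\bar n(\kappa)\le r_c(w_+)\ \ \text{for all }\kappa\,.
\end{equation}
For example, $\bar n>0$ at a single $\kappa$ requires an epoch with $w>1/3$, and $\bar n<-2$ requires negative pressure. No history gives $\bar n\ge2$.

The average in Eq.~(\ref{main}) is concentrated around horizon crossing. To see this, suppose that $-1/3<w\le1/3$. Then $\dd\Psi$ is a probability measure, and Eqs.~(\ref{norm}) and (\ref{dlnF}) give $\bar n=\int r_c\,\dd\Psi$. We claim that
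\begin{equation}\label{local}
1-\frac3x\le\Psi\le x\,.
\end{equation}
The upper bound follows from $\dot\Psi=\dot xW$ and $W<1$. For the lower bound, $v=y_1+1/x=u'/(\kappa u)$ starts at $+\infty$ and obeys $\dot v=1+V/\kappa^2-v^2\geq1-v^2$, so $y_1\ge1-1/x$. Next, $y_2-1-2/x$ is negative at late times and has a positive derivative at any of its zeros, so it is always negative. Hence $1-\Psi\le(y_2-y_1)/Y\le3/x$.

By Eq.~(\ref{local}), the epochs outside $\kappa/\Lambda<aH<\Lambda\kappa$ carry a total weight of at most $4/\Lambda$. A long era with constant $w=w_-<1/3$ therefore approaches the lower bound in (\ref{bounds}), which is thus optimal.

\section{Deformations with $w\le1/3$: Pointwise Bounds and a Template}

In this section we assume $-1/3<w_-\le w\le1/3$, and we write $r_*=|r_c(w_-)|$ and $x=k/\cH$. We introduce the phase $\theta$ by $\tan\theta=ku/u'$ and $\theta(0)=0$. Differentiating Eq.~(\ref{S}) gives
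\begin{equation}\label{flow}
\frac{\partial S}{\partial N}=-(1-3w)\Big(S-\frac{uu'}{aa'}\Big)=-(1-3w)\Big(1-\frac{\sin2\theta}{2x}\Big)S\,.
\end{equation}
We shall also use $(1-3w)\,\dd N=-r_c\,\dd x/x$, which follows from Eq.~(\ref{V}).

Since $V\ge0$, every term in the iteration of Eq.~(\ref{volterra}) is a superposition of exponentials $e^{ikX}$, $0\le X\le2\eta_f$, with nonnegative coefficients that do not depend on $k$. Hence $F(k)/F(0)=\langle e^{ikX}\rangle$ for some probability distribution of $X$. If $X_1$ and $X_2$ are independent copies of $X$, then $S=\langle\cos k(X_1-X_2)\rangle$. Therefore
\begin{equation}
0\le1-S(k)\le k^2\,{\rm Var}\,X\quad\text{for all }k\,,
\end{equation}
and the upper bound is an equality at order $k^2$. To find the variance we expand Eq.~(\ref{flow}) to that order, using $h'=-k^2I+O(k^4)$ with $I=a^{-2}\int_0^\eta a^2\,\dd s\geq0$. This gives
\begin{equation}
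{\rm Var}\,X=\int(1-3w)\Big(\frac1{\cH^2}-\frac I\cH\Big)\dd N\le\int\frac{|r_c|}{2}\,\dd\Big(\frac1{\cH^2}\Big)\le\frac{r_*}{2k_f^2}\,.
\end{equation}
\emph{Thus no frequency is enhanced, and long wavelengths decouple quadratically:}
\begin{equation}\label{IR}
1-\frac{r_*}{2}\Big(\frac k{k_f}\Big)^2\le S(k)\le1\,.
\end{equation}

The CMB also depends on the phase of the modes, so we bound the mode itself, for $w_-\ge0$. By Eq.~(\ref{mode}), $h'^2+k^2h^2$ does not increase, so $|h|\le1$. The scale factor is convex, so $I\le\eta/3$. Hence $|h'|\le k^2\eta/3$ and $0\le1-h\le k^2\eta^2/6$. Equation (\ref{V}) gives $\eta_f\le2/k_f$. The undeformed mode $h_0=\sin x/x$ obeys $0\le1-h_0\le x^2/6$ and $|h_0'|/\cH\le x^2/3$. Comparing the two at $\cH=k_f$, we find
\begin{equation}\label{data}
|h-h_0|\le\Big(\frac{k}{k_f}\Big)^2\,,\qquad \frac{|h'-h_0'|}{\cH}\le\Big(\frac{k}{k_f}\Big)^2\,.
\end{equation}
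From then on the two modes obey the same linear equation, including any later neutrino damping.

We next derive a template for all $k$. Equation (\ref{flow}) integrates to
\begin{equation}\label{exactS}
\ln S(k)=\int_0^\infty r_c\Big(1-\frac{\sin2\theta}{2x}\Big)\frac{\dd x}{x}\,.
\end{equation}
From $\theta'=k-(V/k)\sin^2\theta$ and $x'=k-(V/k)x^2$ we get
\begin{equation}
\frac{\dd(\theta-x)}{\dd x}=\frac{|r_c|}{2}\Big(1-\frac{\sin^2\theta}{x^2}\Big)\,.
\end{equation}
Since $\sin^2\theta\le\theta^2$, we have $(\theta-x)'\ge-(V/k)(\theta+x)(\theta-x)$, and Gr\"onwall's inequality gives $\theta\ge x$. Thus $0\le\theta-x\le r_*x/2$.

Now let $w_-\ge1/9$, so that $r_*\le1$. For $x\le1$ we have $x\le\theta<\pi/2$. Then $1-\sin^2\theta/x^2\le x^2/3$, and so $\theta-x\le r_*x^3/18$. Replacing $\theta$ by $x$ in Eq.~(\ref{exactS}) changes it by at most $r_*\int\min(\theta-x,1)\,\dd x/x^2$. We split this integral at $x=1$ and $x=2/r_*$, and obtain
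\begin{equation}\label{template}
\ln S(k)=\int_0^\infty r_c\big(w|_{aH=k/x}\big)\Big(1-\frac{\sin2x}{2x}\Big)\frac{\dd x}{x}+E(k)\,,\qquad
|E|\le\frac{r_*^2}{2}\Big(\ln\frac2{r_*}+\frac{19}{18}\Big)\,.
\end{equation}
The kernel is that of the first Born approximation, analogous to the window functions of general slow-roll inflation \cite{Stewart}. What Eq.~(\ref{template}) adds is an error bound independent of $k$, of the duration of the deformation, and of the rate of change of $w$. For $w_-=0.31$, $0.25$ and $0.15$ it gives $|E|<0.012$, $0.13$ and $0.59$ respectively.

If $w$ is constant for $k_f<aH<k_i$ and equals $1/3$ otherwise, the integral is elementary:
\begin{equation}\label{tophat}
\ln S=r_c\Big[J\Big(\frac k{k_f}\Big)-J\Big(\frac k{k_i}\Big)\Big]+E\,,\qquad
J(x)=\gamma_E+\ln 2x-{\rm Ci}(2x)+\frac{\sin2x}{2x}-1\,.
\end{equation}
Here $\gamma_E$ is Euler's constant and ${\rm Ci}$ is the cosine integral. For $k_f\ll k\ll k_i$ this reduces to the power law $(k/k_s)^{r_c}$ with $k_s\simeq0.76\,k_f$. Unlike piecewise templates \cite{Barenboim}, it also describes both ends of the band.

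We can now see that some averaging in Eq.~(\ref{main}) is necessary. At first order in $r_*$ the unaveraged tilt is $n(k)=\int r_c\,[\sin2x/(2x)-\cos2x]\,\dd x/x$. Fix $k$, and take $r_c=-r_*$ on the part of $1<x<e^L$ where $\cos2x>0$, with $r_c=0$ elsewhere. As $r_*\to0$ we find $n(k)/r_*\to L/\pi+O(1)$. So the unaveraged tilt can be blue, and can exceed $r_*$ by any factor, although $w\le1/3$ at all times.

\section{Second Order Transition or Crossover: The High Frequency Tail}

We consider a fluid in equilibrium that passes through a critical point at $\eta_c$, with $0<\eta_c<\eta_f$. There the EoS parameter is $w_c>-1$, and we write $k_c=\cH(\eta_c)$. We assume that $V$ is smooth on $[0,\infty)$ except at $\eta_c$, and that near the critical density $\rho_c$
\begin{equation}\label{eos}
p(\rho)=p_{\rm reg}(\rho)+\rho_c\,b_{\lessgtr}\,\Big|\frac{\rho}{\rho_c}-1\Big|^q+O\big(|\rho-\rho_c|^{q+\varepsilon}\big)\,,\qquad q\ge1\,,\quad0<\varepsilon\le1\,.
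\end{equation}
Here $p_{\rm reg}$ is smooth, and $b_<$ and $b_>$ refer to $\rho<\rho_c$ and $\rho>\rho_c$. The remainder is assumed to lose one power of $|\rho-\rho_c|$ with each derivative, as corrections to scaling do. We relate $q$ to the critical exponents below.

To keep track of singularities, let $\tau=\eta-\eta_c$. We say that a function is in $\cC^\mu$ if it is smooth for $\tau\ne0$ and, near $\tau=0$, is a smooth function plus a term $R$ with $|R^{(j)}|\le C_j|\tau|^{\mu-j}$ for all $j\ge0$. For $\mu>0$ this class is closed under products and under composition with smooth functions. Differentiation lowers $\mu$ by one, and integration raises it by one. For $\mu>-1$, the singular part contributes $O(k^{-\mu-1})$ to $\int e^{2ik\eta}(\cdots)\,\dd\eta$. This follows by splitting the integral at $|\tau|=1/k$ and integrating by parts outside. For $-1<\mu\le0$ the same estimate holds for the whole integral, uniformly in its limits.

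The continuity equation gives $\dd N/\dd\rho=-1/[3(\rho+p)]$, and $\dd\eta=\dd N/\cH$. So $N$ and $\eta$, as functions of $\rho$, are one order smoother than $p$, with nonzero derivatives. Inverting, $\rho(\eta)$ and $a(\eta)$ are in $\cC^{q+1}$, and $\rho/\rho_c-1=-3(1+w_c)k_c\tau+O(\tau^2)$. Equation (\ref{V}) then gives
\begin{equation}\label{Vs}
V-V_s\in\cC^{q+\varepsilon}\,,\qquad
V_s=-\frac32k_c^2\,b_{\lessgtr}\,\big[3(1+w_c)k_c|\tau|\big]^q\chi(\tau)\,.
\end{equation}
Here $\chi$ is a smooth cutoff equal to $1$ near $\tau=0$, and $b_<$ applies for $\tau>0$.

We now find $F$ at large real $k$, without assuming that $V$ is small. Put $\lambda=2ik$ and $\hat g=\int_0^\infty e^{\lambda s}g(s)\,\dd s$, and let $l$ be the smallest integer with $l\ge q$. Define real functions by
\begin{equation}
m_0=1\,,\qquad m_{j+1}'=Vm_j-m_j''\,,\qquad m_{j+1}(\eta_f)=0\qquad(0\le j\le l)\,.
\end{equation}
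By induction, $m_{j+1}'-(-1)^jV^{(j)}\in\cC^{q+1-j}$. In particular $g\equiv m_{l+1}'$ lies in $\cC^{q-l}$ with $-1<q-l\le0$, so it is integrable. The remainder $\Delta=m-\sum_{j=0}^lm_j\lambda^{-j}$ obeys $\Delta''+\lambda\Delta'=V\Delta+\lambda^{-l}g$, that is,
\begin{equation}\label{Delta}
\Delta(\eta)=\frac1\lambda\int_\eta^\infty\big(e^{\lambda(s-\eta)}-1\big)\big(V\Delta+\lambda^{-l}g\big)\,\dd s\,.
\end{equation}
Gr\"onwall's inequality gives $\Delta=O(k^{-l-1})$. Substituting this back and using the estimate for oscillatory integrals, we get $\Delta=\lambda^{-l-1}m_{l+1}+O(k^{-q-2})$ uniformly in $\eta$. A second substitution gives
\begin{equation}
\Delta(0)=\frac{m_{l+1}(0)+\hat g}{\lambda^{l+1}}-\frac{1}{\lambda^{l+2}}\int_0^\infty Vm_{l+1}\,\dd s+O(k^{-q-3})\,.
\end{equation}
The oscillatory integral of $Vm_{l+1}$ has been absorbed in the error, because this function is absolutely continuous.

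Since $g-(-1)^lV_s^{(l)}\in\cC^{q-l+\varepsilon}$, we have $\hat g=-g(0)/\lambda+\lambda^l\hat V_s+O(k^{l-q-1-\varepsilon})$. Altogether,
\begin{equation}
F(k)=P(1/\lambda)+\frac{\hat V_s}{\lambda}+O(k^{-q-2-\varepsilon})\,,
\end{equation}
where $P$ is a polynomial with real coefficients and $P(0)=1$. Thus $|F|^2=|P|^2+k^{-1}{\rm Im}\,\hat V_s+O(k^{-q-2-\varepsilon})$, and $|P|^2$ is a polynomial in $k^{-2}$. Finally, we use the standard formula \cite{Erdelyi}
\begin{equation}
\int_0^\infty\tau^q\chi\, e^{\pm2ik\tau}\dd\tau=\Gamma(q+1)\,(2k)^{-q-1}e^{\pm i\pi(q+1)/2}\,,
\end{equation}
which holds up to terms that decay faster than any power of $k$. \emph{Therefore, as $k\to\infty$,}
\begin{equation}\label{ring}
\begin{split}
\frac{S(k)}{S_\infty}={}&1+\sum_{j\geq1}\frac{d_j}{k^{2j}}
-\frac34\,\Gamma(q+1)\Big[\frac{3(1+w_c)}{2}\Big]^q\Big(\frac{k_c}{k}\Big)^{q+2}\\
&\times\Big[b_<\cos\Big(2k\eta_c+\frac{\pi q}{2}\Big)-b_>\cos\Big(2k\eta_c-\frac{\pi q}{2}\Big)\Big]+O(k^{-q-2-\varepsilon})\,.
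\end{split}
\end{equation}
The sum is finite and does not oscillate. The period of the oscillations gives $\eta_c$, and their amplitude and phase depend only on data at the critical point. The bracket vanishes identically only if $b_>=e^{i\pi q}b_<$, in which case the term in Eq.~(\ref{eos}) is in fact smooth.

It remains to identify $q$. Let $\vartheta=T/T_c-1$, so that $p-p_c\simeq(\rho_c+p_c)\vartheta$. We take the usual scaling forms for the specific heat $\dd\rho/\dd T$ \cite{Pelissetto}.

If the specific heat diverges as $(\rho_c/T_c)B_\lessgtr|\vartheta|^{-\alpha}$ with $0<\alpha<1$, then $|\rho/\rho_c-1|\simeq B_\lessgtr|\vartheta|^{1-\alpha}/(1-\alpha)$. This gives
\begin{equation}
q=\frac1{1-\alpha}\,,\qquad b_\lessgtr=\mp(1+w_c)\Big(\frac{1-\alpha}{B_\lessgtr}\Big)^q\,.
\end{equation}

If the specific heat has a finite cusp, $\alpha<0$, then $c_s^2=\dd p/\dd\rho$ contains a term proportional to $|\rho-\rho_c|^{-\alpha}$. This gives $q=1-\alpha$.

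If the specific heat jumps, as in mean field theory, then $q=1$, $b_>=0$ and $b_<=-\Delta c_s^2$, where $\Delta c_s^2$ is the value just below $T_c$ minus the value just above. The oscillating term is then
\begin{equation}\label{mf}
-\frac98(1+w_c)\,\Delta c_s^2\,\Big(\frac{k_c}{k}\Big)^3\sin2k\eta_c\,.
\end{equation}

For a crossover $p(\rho)$ is smooth, so Eq.~(\ref{ring}) holds with $b_\lessgtr=0$ for every $q$. No oscillation survives at any power of $1/k$. Table \ref{tab} collects these cases.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
Transition & $q$ & Envelope of the oscillations\\
\hline
Mean field & $1$ & $k^{-3}$\\
Three dimensional Ising, $\alpha\simeq0.11$ & $1/(1-\alpha)$ & $k^{-3.12}$\\
Three dimensional $O(4)$, $\alpha\simeq-0.25$ & $1-\alpha$ & $k^{-3.25}$\\
Ising endpoint of a first order line, $\delta\simeq4.79$ & $\delta$ & $k^{-6.79}$\\
Crossover & -- & faster than any power\\
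\hline
\end{tabular}
\caption{Envelopes given by Eq.~(\ref{ring}), with critical exponents from Ref.~\cite{Pelissetto}. The endpoint is discussed in section V.}\label{tab}
\end{table}

We note that the full function $S(k)$ determines the history uniquely. It fixes $|F|^2=S/S_\infty$, and there are no bound states, so it fixes the spectral measure $2k^2\dd k/(\pi|F|^2)$. By the Gelfand--Levitan--Marchenko theorem this measure determines $V$ \cite{Chadan}, and $a''=Va$ with $a(0)=0$ then determines $w(\eta)$. This is the post-inflationary analogue of the reconstruction discussed in Refs.~\cite{Habib,Boyanovsky}.

\section{The Electroweak Transition and its Imprint on the Primordial Gravitational Waves}

A mode that enters the horizon at a temperature $T$ has the present frequency \cite{Saikawa}
\begin{equation}
\frac{k}{2\pi}\simeq2.65\times10^{-8}\,{\rm Hz}\,\Big(\frac{g_*}{106.75}\Big)^{1/6}\frac{T}{\rm GeV}\,.
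\end{equation}
For $T_c=150\,$GeV this is $4\,\mu$Hz, or $k_c\simeq2.6\times10^9\,{\rm Mpc}^{-1}$. The horizon entry formula quoted in Ref.~\cite{Oik} gives the same number, although the value adopted there is $10^6\,{\rm Mpc}^{-1}$.

Consider first any deformation with $0\le w\le1/3$, which includes both benchmarks of Ref.~\cite{Oik}. Nucleosynthesis requires radiation domination by $T\simeq5\,$MeV \cite{deSalas}, so $k_f>5\times10^4\,{\rm Mpc}^{-1}$. For CMB modes, $k\le0.1\,{\rm Mpc}^{-1}$, Eq.~(\ref{IR}) gives
\begin{equation}
0\le1-S(k)\le4\times10^{-12}\,.
\end{equation}
Equation (\ref{data}) bounds the change of the mode functions by the same number. Hence, for a given primordial spectrum, the deformation is invisible to LiteBIRD.

In Ref.~\cite{Oik} the factor $(k/k_s)^{r_c}$ is applied to modes with $k\le k_s$, where it exceeds $1$. Equation (\ref{IR}) excludes this. The power law is valid only in the band $k_f\ll k\ll k_i$ of Eq.~(\ref{tophat}), where it is a suppression.

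The size of the deformation is also limited. The vacuum energy of a Higgs field at the origin is $U_0=m_h^2v^2/8\simeq1.18\times10^8\,{\rm GeV}^4$, for $m_h=125\,$GeV and $v=246\,$GeV. With $\sigma=\pi^2g_*/90$ and $g_*=106.75$, its ratio to the radiation density at $150\,$GeV is
\begin{equation}
\epsilon_H=\frac{U_0}{3\sigma T_c^4}\simeq6.6\times10^{-3}\,.
\end{equation}
Even a completely frozen field gives only $w=(1/3-\epsilon_H)/(1+\epsilon_H)\simeq0.325$ at that temperature. The values $0.25$ and $0.15$ would need about $10$ and $24$ times more vacuum energy.

Now suppose, as in Ref.~\cite{Oik}, that the transition is second order, and describe it by the mean field free energy $-\sigma T^4+U_0+\frac12\mu_H^2(T^2/T_c^2-1)\phi^2+\frac14\lambda_H\phi^4$, with $U_0=\mu_H^4/(4\lambda_H)$. Minimizing over $\phi$, we find near $T_c$
\begin{equation}
p=\sigma T^4-U_0+U_0\Big(1-\frac{T^2}{T_c^2}\Big)^2\Theta(T_c-T)\,.
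\end{equation}
Using $c_s^2=(\dd p/\dd T)/(T\,\dd^2p/\dd T^2)$, we obtain $1+w_c=4/[3(1+\epsilon_H)]$ and $\Delta c_s^2=-2\epsilon_H/[3(1+2\epsilon_H)]$. The oscillating term (\ref{mf}) becomes
\begin{equation}\label{ew}
\frac{\epsilon_H}{(1+\epsilon_H)(1+2\epsilon_H)}\Big(\frac{k_c}{k}\Big)^3\sin2k\eta_c\simeq6.5\times10^{-3}\Big(\frac{k_c}{k}\Big)^3\sin2k\eta_c\,.
\end{equation}
This is the imprint that is specific to a mean field second order electroweak transition. It lies on top of the familiar step \cite{Watanabe,Saikawa}, which is present whatever the order of the transition. In the ideal gas approximation, the disappearance of the top, Higgs, $W$ and $Z$ gives $S_\infty=(86.25/106.75)^{1/3}\simeq0.93$.

Beyond mean field theory, the gauge--Higgs system has a second order transition at the endpoint of its first order line. This endpoint occurs for a Higgs mass well below the physical one and belongs to the three dimensional Ising class \cite{Rummukainen}. Cooling at fixed Higgs mass crosses the line transversally, so $T-T_c$ acts as the ordering field. The singular free energy then scales as $|\vartheta|^{1+1/\delta}$, which corresponds to an effective $\alpha=1-1/\delta$ and hence to $q=\delta$. At the physical Higgs mass the transition is a crossover \cite{Kajantie,DOnofrio}. Power law oscillations associated with the electroweak epoch would therefore signal physics beyond the SM.

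\section*{Discussion and Concluding Remarks}

We have shown that the standard relation between the gravitational wave tilt and the EoS is an exact identity between two positive averages, for any deformation of the radiation era. It allows the EoS to be constrained from a spectrum without choosing a model for $w(t)$, and it applies equally to early matter domination, kination, stasis and hidden sector transitions. For $w\le1/3$ we added pointwise bounds and a template with a controlled error. We also showed that the order of a continuous transition, which hardly affects the step, is encoded in the high frequency tail together with the specific heat exponent.

Our results have several limitations. They concern the propagation of inflationary waves, and not waves sourced by the transition or induced by scalar perturbations; for the latter see Ref.~\cite{Du}. Extracting $\bar n$ from data requires knowledge of the primordial tilt and of the later transfer function, over a band wide enough to contain the window (\ref{nbar}). Equation (\ref{ring}) assumes equilibrium. In a real transition, critical slowing down rounds the singularity over a short conformal time and cuts off the power law at wavenumbers above its inverse. A given exponent is seen only at wavenumbers high enough to resolve the corresponding critical region.

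For Higgs inflation, with tensor-to-scalar ratio $0.003$, the oscillation (\ref{ew}) is a sub-percent modulation of a background with $\Omega_{\rm gw}\sim10^{-17}$ at microhertz frequencies, and we do not expect planned detectors to see it. Stronger transitions at higher temperatures, combined with a larger primordial background, are more promising. It would also be useful to know whether Eq.~(\ref{main}) has a counterpart in the presence of free streaming particles.

\end{document}
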